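\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{teoletter}{Theorem}
\renewcommand{\theteoletter}{\Alph{teoletter}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Proper components of the space of flags transverse to a pair and a characterization of $\Theta$-positivity}
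\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple real Lie group and let $\F$ be a self-opposite flag variety of $G$. We show that a connected component of the set of flags transverse to two transverse flags is bounded in some affine chart if and only if it is $\Theta$-positive in the sense of Guichard--Wienhard. In real rank at least two, we show that every other component contains all but one point of a root sphere. As a consequence, two components which are transverse to each other are both positive. The arguments are the same for all groups and all flag varieties.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Lusztig extended total positivity to all split real Lie groups in \cite{Lus94}, and Fock--Goncharov used it in \cite{FG06} to describe Hitchin representations through their boundary maps. Guichard--Wienhard then introduced $\Theta$-positive structures \cite{GW}, which include both Lusztig's positivity and the causal structure of Hermitian groups of tube type. Their definition is algebraic: it asks for invariant convex cones in certain representations of a Levi subgroup. Its geometric effect is to single out some connected components of the set $\Omega(F_0)\cap\Omega(F_\infty)$ of flags transverse to two given transverse flags. These positive components are the diamonds on which Guichard--Labourie--Wienhard build their study of positive representations \cite{GLW}.

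Following Zimmer \cite{Zim18}, a domain in a flag variety is called \emph{proper} when its closure lies in an affine chart. Positive components are proper. The definition of properness involves no cone and no group law, and it makes sense for every component in every self-opposite flag variety. It is thus natural to ask for a converse.

\begin{question}
Let $D$ be a proper connected component of $\Omega(F_0)\cap\Omega(F_\infty)$. Does $G$ have a $\Theta$-positive structure for which $D$ is positive?
\end{question}

We know of two results in this direction. Guichard--Wienhard \cite{GW} recover positivity from a stronger assumption, namely that $D$ is a semigroup when seen in a unipotent radical. Kineider--Troubat \cite{KT24} decompose the components into cells for $G=\SO_0(p,q)$, and point out that for $p>q$ and $\Theta=\{1,\dots,q-1\}$ the positive components are the only proper ones. We have not seen the general question stated as a conjecture, nor answered. We answer it for all simple groups and all self-opposite flag varieties.

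In the statements below, $G$ is a connected non-compact simple real Lie group with finite center and $\F$ is the self-opposite flag variety associated to a non-empty set $\Theta$ of simple restricted roots. A \emph{root sphere} is a copy in $\F$ of the boundary of the rank one group associated to a root of $\Theta$ (Definition \ref{def:sphere}). In a Grassmannian, root spheres are the projective lines.

\begin{teoletter}\label{th:A}
Let $D$ be a connected component of $\Omega(F_0)\cap\Omega(F_\infty)$. The following are equivalent:
\begin{enumerate}
\item $G$ has a $\Theta$-positive structure and $D$ is a positive component;
\item there is a non-empty open set of flags which are transverse to every point of $D$;
\item $D$ is proper;
\item the closure of $D$ contains no root sphere.
\end{enumerate}
The number of proper components is $2^{|\Theta|}$ if $G$ has a $\Theta$-positive structure, and $0$ otherwise.
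\end{teoletter}

In particular, if every point of a component $D_1$ is transverse to every point of a component $D_2$, then both are positive. Condition (2) cannot be weakened to the existence of one such flag, see Section \ref{sec:sl3}. By the classification in \cite{GW}, proper components occur in four situations only:
\begin{itemize}
\item $G$ is split and $\Theta$ consists of all simple roots;
\item $G$ is Hermitian of tube type and $\Theta$ consists of the long simple root;
\item $G$ is locally isomorphic to $\SO_0(p,q)$ with $p>q\geq2$ and $\Theta$ consists of the long simple roots;
\item the restricted root system is of type $F_4$ and $\Theta$ consists of the long simple roots.
\end{itemize}

An open convex subset of an affine space is either projectively equivalent to a bounded one or contains a whole line. The components of $\Omega(F_0)\cap\Omega(F_\infty)$ need not be convex, but they satisfy the same alternative.

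\begin{teoletter}\label{th:B}
Assume that $G$ has real rank at least two, and let $D$ be a connected component of $\Omega(F_0)\cap\Omega(F_\infty)$. Then exactly one of the following holds:
\begin{itemize}
\item $D$ is a positive component;
\item $D$ contains the complement of a point in some root sphere.
\end{itemize}
\end{teoletter}

The proofs use cells indexed by signs. They are obtained by factorizing a generic flag along a reduced word, as in the work of Lusztig \cite{Lus94}, Deodhar \cite{Deo85} and Marsh--Rietsch \cite{MR04} on split groups. We never need to know how the cells are glued together, only that each component contains one of them. The way we obtain a convex cone from an extreme weight vector goes back to Vinberg \cite{Vin80} and Benoist \cite{Ben00}. Root circles were used by Galiay \cite{Gal24}, under the name of photons, to study proper domains in Shilov boundaries.

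Section 1 fixes the notation and recalls the results of \cite{GW} that we use. The cells are constructed in Section 2, first for $\SL(3,\R)$ and then in general. Theorem \ref{th:A} is proved in Section 3 and Theorem \ref{th:B} in Section 4.

\section{Flag varieties of simple Lie groups}

\subsection{Conventions and notations}

Let $\mathfrak a$ be a Cartan subspace of the Lie algebra $\g$ of $G$ and let $\Delta$ be a set of simple restricted roots. We write $\g_\beta$ for the root spaces, $W$ for the Weyl group, $s_\beta$ for the simple reflections and $w_0$ for the longest element. Elements of $W$ and their representatives in $G$ are denoted in the same way. Let $B$ and $B^-$ be the standard opposite minimal parabolic subgroups, with unipotent radicals $N$ and $N^-$. For $\alpha\in\Delta$ we set
$$N_\alpha=\exp(\g_\alpha\oplus\g_{2\alpha}),\qquad Q_\alpha=B\cup Bs_\alpha B,\qquad Q_\alpha^-=B^-\cup B^-s_\alpha B^-.$$
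If $N^\alpha$ denotes the unipotent radical of $Q_\alpha$, then $N=N_\alpha\ltimes N^\alpha$.

The points of $G/B^-$ are called \emph{chambers}. Let $c_0$ be the base chamber and $c_\infty=w_0c_0$, whose stabilizer is $B$. The relative position $\delta(gc_0,hc_0)$ is the element $w\in W$ such that $g^{-1}h\in B^-wB^-$. Two chambers are \emph{opposite} when their relative position is $w_0$. The group $N$ acts simply transitively on the chambers opposite to $c_\infty$, and $N^-$ on those opposite to $c_0$.

The \emph{$\alpha$-panels} are the translates of
$$Q_\alpha^-c_0=N_\alpha c_0\sqcup\{s_\alpha c_0\}.$$
This set is a sphere, the one point compactification of $N_\alpha$, and $N_\alpha\setminus\{1\}\subset B^-s_\alpha B^-$. We will use two standard properties of the Bruhat decomposition, see \cite[Chapters 5 and 6]{AB08}.
\begin{itemize}
\item[(B1)] If the lengths of $w$ and $w'$ add up to that of $ww'$, then $B^-wB^-w'B^-=B^-ww'B^-$. Moreover, when $\delta(c,c'')=ww'$ there is a unique chamber $c'$ with $\delta(c,c')=w$ and $\delta(c',c'')=w'$.
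\item[(B2)] Let $c$ be a chamber and $\Pi$ an $\alpha$-panel. On $\Pi$, the function $\delta(c,\cdot)$ takes exactly two values $w$ and $ws_\alpha$. The shorter one is taken at exactly one chamber.
\end{itemize}

Let $\Theta\subset\Delta$ be non-empty and invariant under $-w_0$, and let $W_L$ be the subgroup of $W$ generated by the $s_\beta$ with $\beta\notin\Theta$. It is normalized by $w_0$. We set $P=BW_LB$, $P^-=B^-W_LB^-$ and $L=P\cap P^-$. We write $U$ for the unipotent radical of $P$ and $L^0$ for the identity component of $L$. Note that $L^0$ contains $\exp(\mathfrak a)$, as well as $N_\beta$ for all $\beta\in\Delta\setminus\Theta$.

The flag variety is $\F=G/P^-$. Let $\pi:G/B^-\to\F$ be the projection. The flags $F_0=\pi(c_0)$ and $F_\infty=\pi(c_\infty)$ have stabilizers $P^-$ and $P$.

\subsection{Transversality and root spheres}

Two flags $\pi(c)$ and $\pi(c')$ are \emph{transverse} when $\delta(c,c')\in w_0W_L$. This is an open and symmetric condition, and $G$ acts transitively on transverse pairs. The set $\Omega(F)$ of flags transverse to $F$ is called an \emph{affine chart}. We have
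$$\Omega(F_\infty)=U F_0=NF_0\simeq N/(N\cap L),$$
and $u\mapsto uF_0$ is a diffeomorphism from $U$ onto $\Omega(F_\infty)$. The connected group $L^0$ fixes $F_0$ and $F_\infty$, so it preserves each component of $\Omega(F_0)\cap\Omega(F_\infty)$. Closures will always be taken in $\F$.

\begin{lemma}\label{lem:dual}
A subset $D\subset\F$ has its closure in an affine chart if and only if there is a non-empty open set of flags which are transverse to every point of $D$.
\end{lemma}

\begin{proof}
If $\overline D\subset\Omega(F)$, then by compactness $\overline D\subset\Omega(F')$ for all $F'$ near $F$. Conversely, let $O$ be such an open set, and take $F\in O$ and $E\in\overline D$. There are elements $g_n\to1$ of $G$ with $g_nE\in D$. For large $n$ we have $g_nF\in O$, so $g_nE$ is transverse to $g_nF$. Hence $E$ is transverse to $F$.
\end{proof}

\begin{definition}\label{def:sphere}
A \emph{root sphere} is the image under $\pi$ of an $\alpha$-panel with $\alpha\in\Theta$. A \emph{punctured root sphere} is the complement of one point in a root sphere.
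\end{definition}

For $\alpha\in\Theta$ we have $Q_\alpha^-\cap P^-=B^-$, so $\pi$ is injective on $\alpha$-panels. The closure of $N_\alpha F_0$ is a root sphere.

\begin{lemma}\label{lem:sphere}
No root sphere is contained in an affine chart.
\end{lemma}

\begin{proof}
Assume that the image of an $\alpha$-panel is contained in $\Omega(\pi(c))$. By (B2), the coset $w_0W_L$ contains two elements $w$ and $ws_\alpha$. Thus $s_\alpha\in W_L$, that is $\alpha\notin\Theta$.
\end{proof}

\subsection{\texorpdfstring{$\Theta$}{Theta}-positive structures}

For $\alpha\in\Theta$, let $\uu_\alpha$ be the sum of the root spaces $\g_\beta$ such that $\beta-\alpha$ is a linear combination of $\Delta\setminus\Theta$. The coefficients of such a combination are non-negative. The space $\uu_\alpha$ lies in the Lie algebra of $U$, and it is an irreducible representation of $L^0$ (see \cite{Kos10}, \cite{GW}). A closed convex cone $C$ is \emph{acute} when $C\cap(-C)=\{0\}$.

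The group $G$ \emph{has a $\Theta$-positive structure} if, for every $\alpha\in\Theta$, there is a non-zero acute closed convex cone $C_\alpha\subset\uu_\alpha$ invariant under $L^0$.

\begin{theorem}[Guichard--Wienhard, \cite{GW}]\label{th:GW}
Let $(C_\alpha)_{\alpha\in\Theta}$ be such cones, and let $U^{\geq0}$ be the subsemigroup of $U$ generated by the sets $\exp(C_\alpha)$. The interior $U^{>0}$ of $U^{\geq0}$ is a semigroup and is dense in $U^{\geq0}$. The set $U^{>0}F_0$ is a connected component of $\Omega(F_0)\cap\Omega(F_\infty)$.
\end{theorem}

A \emph{positive component} is a component obtained in this way from some choice of cones.

\section{Cells}

\subsection{Full flags of \texorpdfstring{$\SL(3,\R)$}{SL(3,R)}}\label{sec:sl3}

Let $G=\SL(3,\R)$ and $\Theta=\Delta=\{\alpha,\beta\}$. We identify $\Omega(F_\infty)$ with the group of matrices
$$u(x,y,z)=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix}.$$
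Transversality to $F_0$ reads $z\neq0$ and $z-xy\neq0$. A generic point can be written
$$u(a,0,0)\,u(0,b,0)\,u(c,0,0)=u(a+c,\,b,\,ab)$$
with $a,b,c$ non-zero, and then $z=ab$ and $z-xy=-bc$. The signs of $a$, $b$ and $c$ define eight cells. The four cells with $ac>0$ are the positive components.

Now consider the component $D=\{z>\max(0,xy)\}$. It contains the cell $\{a>0,\,b>0,\,c<0\}$. Letting two of the three parameters tend to zero, we find both halves of the line $N_\alpha F_0$ in $\overline D$, so $D$ is not proper. The component itself contains the line $\{u(x,0,1)F_0\mid x\in\R\}$, which is a punctured root sphere.

On the other hand, $u(0,0,-1)^{-1}u(x,y,z)=u(x,y,z+1)$. Hence the flag $u(0,0,-1)F_0$ is transverse to every point of $D$. This shows that one flag is not enough in condition (2) of Theorem \ref{th:A}.

\subsection{General case}

Let $w_0=s_{\beta_1}\cdots s_{\beta_m}$ be a reduced word. Every simple root occurs among the $\beta_j$. We consider the map
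$$\Phi:N_{\beta_1}\times\dots\times N_{\beta_m}\longrightarrow\F,\qquad(x_1,\dots,x_m)\longmapsto x_1\cdots x_mF_0,$$
and the open set $X=\prod_j(N_{\beta_j}\setminus\{1\})$.

\begin{proposition}\label{prop:dense}
The set $\Phi(X)$ is contained in $\Omega(F_0)\cap\Omega(F_\infty)$ and is dense in $\F$.
\end{proposition}

\begin{proof}
For $(x_1,\dots,x_m)\in X$, the product $x_1\cdots x_m$ belongs to $N$. It also belongs to $B^-w_0B^-$, by (B1). The chamber $x_1\cdots x_mc_0$ is therefore opposite to $c_\infty$ and to $c_0$, which gives the inclusion.

Let $O=N^-w_0c_0$ be the open and dense set of chambers opposite to $c_0$, and let $w_j=s_{\beta_1}\cdots s_{\beta_j}$ for $1\leq j\leq m$. For $c=nw_0c_0$ with $n\in N^-$, we set $\gamma_0(c)=c_0$ and $\gamma_j(c)=nw_jc_0$. By (B1), this is the only sequence of chambers from $c_0$ to $c$ with $\delta(\gamma_{j-1}(c),\gamma_j(c))=s_{\beta_j}$ for all $j$.

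Let $O'$ be the set of $c\in O$ such that all the $\gamma_j(c)$ are opposite to $c_\infty$. It is not empty: if $c=x_1\cdots x_mc_0$ with $(x_1,\dots,x_m)\in X$, then $\gamma_j(c)=x_1\cdots x_jc_0$ by uniqueness. The maps $\gamma_j$ are real analytic on the connected manifold $O$, and the chambers not opposite to $c_\infty$ form a closed analytic subset of $G/B^-$. Hence $O'$ is dense in $O$.

Let $c\in O'$ and write $\gamma_j(c)=n_jc_0$ with $n_j\in N$, so that $n_0=1$. Set $x_j=n_{j-1}^{-1}n_j$. The chamber $x_jc_0$ lies in the panel $Q^-_{\beta_j}c_0$. It is different from $c_0$, and it is different from $s_{\beta_j}c_0$ since the latter is not opposite to $c_\infty$. As $N$ acts freely on $Nc_0$, we get $x_j\in N_{\beta_j}\setminus\{1\}$. Thus $\pi(c)\in\Phi(X)$, and $\Phi(X)$ contains the dense set $\pi(O')$.
\end{proof}

\begin{definition}
A \emph{cell} is the image under $\Phi$ of a connected component of $X$.
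\end{definition}

The set $N_\beta\setminus\{1\}$ is connected if $\dim N_\beta\geq2$, and is the union of two half-lines otherwise. A component of $X$ is thus given by a sign for each index $j$ with $\dim N_{\beta_j}=1$.

\begin{lemma}\label{lem:cell}
Every connected component $D$ of $\Omega(F_0)\cap\Omega(F_\infty)$ contains a cell. If $X_1\times\dots\times X_m$ is a component of $X$ whose image lies in $D$, then $X_jF_0\subset\overline D$ for all $j$.
\end{lemma}

\begin{proof}
The open set $D$ meets $\Phi(X)$ by Proposition \ref{prop:dense}. Cells are connected subsets of $\Omega(F_0)\cap\Omega(F_\infty)$, so $D$ contains every cell that it meets. For the second claim, fix $x_j\in X_j$ and let $x_i\in X_i$ tend to $1$ for all $i\neq j$.
\end{proof}

\section{Proper connected components}

Throughout this section we fix a reduced word for $w_0$.

\subsection{Invariant cones}

Let $\alpha\in\Theta$ be such that $\dim N_\alpha=1$, and let $e_\alpha$ be a non-zero vector of $\g_\alpha$. Let $\varphi_\alpha$ be the linear form on $\uu_\alpha$ which takes the value $1$ on $e_\alpha$ and vanishes on the other root spaces.

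\begin{lemma}\label{lem:cone}
Let $C\subset\uu_\alpha$ be a closed $L^0$-invariant subset. If $Y\in C$, then $\varphi_\alpha(Y)e_\alpha\in C$.
\end{lemma}

\begin{proof}
Choose $H\in\mathfrak a$ with $\alpha(H)=0$ and $\beta(H)=-1$ for the other simple roots $\beta$. All the weights of $\uu_\alpha$ other than $\alpha$ are negative on $H$. Hence $\Ad(\exp tH)Y$ tends to $\varphi_\alpha(Y)e_\alpha$ as $t\to+\infty$.
\end{proof}

Assume that $\dim N_\alpha=1$ for all $\alpha\in\Theta$. We say that a cell is \emph{coherent} if, for each $\alpha\in\Theta$, all the indices $j$ with $\beta_j=\alpha$ carry the same half-line of $N_\alpha$. We then call these $|\Theta|$ half-lines the \emph{sign} of the cell. No condition is put on the indices with $\beta_j\notin\Theta$.

\begin{lemma}\label{lem:coherent}
Let $(C_\alpha)_{\alpha\in\Theta}$ be cones as in Theorem \ref{th:GW}, with $e_\alpha\in C_\alpha$. Every coherent cell of sign $(\exp(\R_{>0}e_\alpha))_{\alpha\in\Theta}$ is contained in $U^{>0}F_0$.
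\end{lemma}

\begin{proof}
Let $F=x_1\cdots x_mF_0$ be a point of such a cell. Let $\ell_j\in L^0$ be the ordered product of the $x_i$ with $i<j$ and $\beta_i\notin\Theta$. For $\beta_j\in\Theta$, write $x_j=\exp(t_je_{\beta_j})$ with $t_j>0$. We move the other factors to the right, where they fix $F_0$, and obtain
$$F=\Big(\prod_{j\,:\,\beta_j\in\Theta}\exp\big(t_j\Ad(\ell_j)e_{\beta_j}\big)\Big)F_0,$$
the product being taken in increasing order of $j$. Each factor lies in $\exp(C_{\beta_j})$. So $F$ belongs to $U^{\geq0}F_0$, hence to the closure of the component $U^{>0}F_0$. Since $F\in\Omega(F_0)\cap\Omega(F_\infty)$, it belongs to this component.
\end{proof}

\subsection{Components which are not positive}

\begin{proposition}\label{prop:main}
Let $D$ be a connected component of $\Omega(F_0)\cap\Omega(F_\infty)$. Assume that there is no $\alpha\in\Theta$ with $N_\alpha F_0\subset\overline D$. Then:
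\begin{itemize}
\item $\dim N_\alpha=1$ for all $\alpha\in\Theta$;
\item all the cells contained in $D$ are coherent and have the same sign;
\item $G$ has a $\Theta$-positive structure and $D$ is a positive component.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\alpha\in\Theta$. It occurs in the reduced word, so by Lemma \ref{lem:cell} the set $\overline D$ contains $X'F_0$ for some component $X'$ of $N_\alpha\setminus\{1\}$. It then contains $F_0$ too. The assumption forces $\dim N_\alpha=1$, and it prevents $\overline D$ from containing the other half-line. Lemma \ref{lem:cell} now gives the second item. We choose $e_\alpha$ so that $X'=\exp(\R_{>0}e_\alpha)$.

Consider the set
$$K_\alpha=\{Y\in\uu_\alpha\mid\exp(tY)F_0\in\overline D\text{ for all }t\geq0\}.$$
It is closed and stable under positive scalings. It is $L^0$-invariant, because $L^0$ preserves $D$ and fixes $F_0$. It contains $e_\alpha$ and does not contain $-e_\alpha$. By Lemma \ref{lem:cone}, the form $\varphi_\alpha$ is non-negative on $K_\alpha$.

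Let $C_\alpha$ be the closed convex hull of $K_\alpha$. This is an $L^0$-invariant closed convex cone which contains $e_\alpha$ and on which $\varphi_\alpha\geq0$. The subspace $C_\alpha\cap(-C_\alpha)$ is $L^0$-invariant and lies in the kernel of $\varphi_\alpha$. It is therefore zero, since $\uu_\alpha$ is irreducible. Thus $G$ has a $\Theta$-positive structure.

By Lemma \ref{lem:coherent}, a cell contained in $D$ is contained in the positive component associated to the cones $C_\alpha$. The two components meet, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Assume (1) and write $D=U^{>0}F_0$. For $u,v\in U^{>0}$ we have $vu\in U^{>0}$, so $vuF_0$ is transverse to $F_0$. Equivalently, $uF_0$ is transverse to $v^{-1}F_0$. The flags $v^{-1}F_0$ with $v\in U^{>0}$ form a non-empty open set, which proves (2).

Lemma \ref{lem:dual} shows that (2) implies (3), and Lemma \ref{lem:sphere} that (3) implies (4). Since the closure of $N_\alpha F_0$ is a root sphere for $\alpha\in\Theta$, Proposition \ref{prop:main} shows that (4) implies (1).

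It remains to count the proper components when there is a $\Theta$-positive structure, given by cones $C_\alpha$. Proposition \ref{prop:main} applies to each of them. So $\dim N_\alpha=1$ for all $\alpha\in\Theta$, and each proper component has a well defined sign, which is the common sign of its cells.

By irreducibility, $C_\alpha$ is not contained in the kernel of $\varphi_\alpha$. It thus contains one of the two half-lines of $\g_\alpha$, by Lemma \ref{lem:cone}. We may replace any $C_\alpha$ by $-C_\alpha$. Lemma \ref{lem:coherent} then shows that, for each of the $2^{|\Theta|}$ possible signs, all the coherent cells of that sign lie in a single positive component. The sign is therefore a bijection from the set of proper components to a set with $2^{|\Theta|}$ elements.
\end{proof}

\begin{remark}
The proof gives a positivity test which is the same for all $\Theta$-positive structures: a flag of $\Phi(X)$ lies in a positive component if and only if its cell is coherent.
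\end{remark}

\section{Root spheres inside connected components}

We now assume that $G$ has real rank at least two. The previous section produced root spheres in the closure of a component. To find one in the component itself, we will exchange two flags of a transverse triple.

\subsection{Simple root coordinates}

Let $\alpha\in\Theta$, and let $p_\alpha:N\to N_\alpha$ be the projection with kernel $N^\alpha$. Since $N\cap L\subset N^\alpha$, the formula $p_\alpha(nF_0)=p_\alpha(n)$ defines a continuous map $p_\alpha:\Omega(F_\infty)\to N_\alpha$. We have
\begin{equation}\label{eq:p}
p_\alpha(x_1\cdots x_mF_0)=\prod_{j\,:\,\beta_j=\alpha}x_j,
\end{equation}
where the product is ordered.

\begin{lemma}\label{lem:zero}
Let $D$ be a component of $\Omega(F_0)\cap\Omega(F_\infty)$ which is not proper. There exist $\alpha\in\Theta$ and $F\in D$ such that $p_\alpha(F)=1$.
\end{lemma}

\begin{proof}
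By Theorem \ref{th:A}, the component $D$ is not positive. By Proposition \ref{prop:main}, there is $\alpha\in\Theta$ with $N_\alpha F_0\subset\overline D$.

Assume first that $\dim N_\alpha=1$, and identify $N_\alpha$ with $\R$. The function $p_\alpha$ takes both signs on $\overline D\cap\Omega(F_\infty)$, hence on $D$ by continuity. As $D$ is connected, $p_\alpha$ vanishes at some point of $D$.

Assume now that $\dim N_\alpha\geq2$. The Dynkin diagram is connected and has at least two vertices, so $\alpha$ has a neighbor $\beta$. The word $s_\alpha s_\beta s_\alpha$ is reduced, and we extend it to a reduced word for $w_0$. By Lemma \ref{lem:cell}, the component $D$ contains a cell for this word. In this cell, the $x_j$ with $\beta_j=\alpha$ are arbitrary elements of $N_\alpha\setminus\{1\}$, and there are at least two of them. Take $x_j=\exp(t_jY)$, where $Y\in\g_\alpha$ is non-zero and the $t_j$ are non-zero real numbers whose sum is zero. We conclude by \eqref{eq:p}.
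\end{proof}

\begin{lemma}\label{lem:punctured}
Let $\alpha\in\Theta$ and $F\in\Omega(F_0)\cap\Omega(F_\infty)$ be such that $p_\alpha(F)=1$. Then $\Omega(F)\cap\Omega(F_0)$ contains a punctured root sphere passing through $F_\infty$.
\end{lemma}

\begin{proof}
Let $\alpha^*=-w_0\alpha\in\Theta$. The set $\Pi=Q_\alpha c_\infty=w_0Q^-_{\alpha^*}c_0$ is an $\alpha^*$-panel. It contains the chamber $c_\infty$, which is opposite to $c_0$. By (B2), the set $\Pi'$ of chambers of $\Pi$ opposite to $c_0$ is the complement of one point in $\Pi$.

Write $F=nF_0$ with $n\in N^\alpha$. The group $N^\alpha$ is normal in $Q_\alpha$ and fixes $c_\infty$, so it fixes $\Pi$ pointwise. The chambers of $\Pi'$ are thus also opposite to $nc_0$, and $\pi(\Pi')$ is the required punctured root sphere.
\end{proof}

\subsection{Exchanging two flags}

For a triple $(E_1,E_2,E_3)$ of pairwise transverse flags, let $D(E_1,E_2;E_3)$ be the connected component of $\Omega(E_1)\cap\Omega(E_2)$ which contains $E_3$.

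\begin{lemma}\label{lem:path}
If two triples are joined by a path of pairwise transverse triples, then the associated components are translates of each other under $G$.
\end{lemma}

\begin{proof}
Let $(E_1^t,E_2^t,E_3^t)_{t\in[0,1]}$ be such a path. The space of transverse pairs is $G/L$. So there is a path $(g_t)$ in $G$ with $g_0=1$ and $(E_1^t,E_2^t)=g_t(E_1^0,E_2^0)$. The path $g_t^{-1}E_3^t$ stays in $\Omega(E_1^0)\cap\Omega(E_2^0)$, whence $D(E_1^1,E_2^1;E_3^1)=g_1D(E_1^0,E_2^0;E_3^0)$.
\end{proof}

\begin{proposition}\label{prop:exchange}
If $D(E_1,E_2;E_3)$ is not proper, then $D(E_3,E_2;E_1)$ contains a punctured root sphere.
\end{proposition}

\begin{proof}
We may assume that $(E_1,E_2)=(F_\infty,F_0)$. By Lemma \ref{lem:zero}, there are $\alpha\in\Theta$ and a path in $\Omega(F_0)\cap\Omega(F_\infty)$ from $E_3$ to a flag $F$ with $p_\alpha(F)=1$. A punctured root sphere is connected, so $D(F,F_0;F_\infty)$ contains one by Lemma \ref{lem:punctured}. The path joins the triples $(E_3,F_0,F_\infty)$ and $(F,F_0,F_\infty)$, and we conclude by Lemma \ref{lem:path}.
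\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
If a component contains a punctured root sphere, then its closure contains a root sphere. By Theorem \ref{th:A}, it is neither proper nor positive. So the two cases exclude each other.

Assume that $D=D(F_\infty,F_0;F)$ is not positive. It is not proper, so $D(F,F_0;F_\infty)$ contains a punctured root sphere by Proposition \ref{prop:exchange}. This second component is then not proper either. Applying Proposition \ref{prop:exchange} to it, we find a punctured root sphere in $D(F_\infty,F_0;F)=D$.
\end{proof}

\begin{remark}
The assumption on the rank is needed. For $G=\SO_0(n,1)$ with $n\geq3$, the only root sphere is $\F$ itself. The only component is the complement of two points. It is not proper and contains no punctured root sphere.
\end{remark}

\begin{thebibliography}{GLW}

\bibitem[AB08]{AB08} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

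\bibitem[Ben00]{Ben00} Y. Benoist, \emph{Automorphismes des c\^ones convexes}, Invent. Math. 141 (2000), 149--193.

\bibitem[Deo85]{Deo85} V. V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. 79 (1985), 499--511.

\bibitem[FG06]{FG06} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem[Gal24]{Gal24} B. Galiay, \emph{Rigidity of proper almost-homogeneous domains in positive flag manifolds}, arXiv:2407.18747.

\bibitem[GLW]{GLW} O. Guichard, F. Labourie and A. Wienhard, \emph{Positivity and representations of surface groups}, arXiv:2106.14584.

\bibitem[GW]{GW} O. Guichard and A. Wienhard, \emph{Generalizing Lusztig's total positivity}, Invent. Math. 239 (2025).

\bibitem[KT24]{KT24} C. Kineider and R. Troubat, \emph{Connected components of the space of flags of $\SO_0(p,q)$ transverse to a fixed pair and restrictions on Anosov subgroups}, arXiv:2411.08679.

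\bibitem[Kos10]{Kos10} B. Kostant, \emph{Root systems for Levi factors and Borel--de Siebenthal theory}, in Symmetry and Spaces, Progr. Math. 278, Birkh\"auser, 2010, 129--152.

\bibitem[Lus94]{Lus94} G. Lusztig, \emph{Total positivity in reductive groups}, in Lie Theory and Geometry, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem[MR04]{MR04} B. R. Marsh and K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory 8 (2004), 212--242.

\bibitem[Vin80]{Vin80} E. B. Vinberg, \emph{Invariant convex cones and orderings in Lie groups}, Funct. Anal. Appl. 14 (1980), 1--10.

\bibitem[Zim18]{Zim18} A. Zimmer, \emph{Proper quasi-homogeneous domains in flag manifolds and geometric structures}, Ann. Inst. Fourier 68 (2018), 2635--2662.

\end{thebibliography}

\end{document}
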